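# SHORT PROOFS OF LACKENBY'S THEOREMS ON HEEGAARD SPLITTINGS AND PROPERTY (τ)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In [11], Lackenby showed that a finite cover with small Cheeger constant tends to have non-trivial topology. Two theorems carry that paper. The first characterises positive virtual $b_1$ by the rate at which Cheeger constants decay. The second, which gives the paper its title, finds Haken covers of a 3-manifold when Property (τ) fails and the strong Heegaard gradient is positive.

We give short proofs of both. Each proof takes one set realising the Cheeger constant and counts its translates under the covering group. Each also gives a stronger statement than the original. No result of [11] is assumed.

### The main results

Let $G$ be a finitely presented group with a finite generating set $S$, and let $\{G_i\}$ be its finite index subgroups. Write $X_i$ for the Schreier coset graph of $G_i$ and $N(G_i)$ for its normaliser, and set
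$$n_i=[G:G_i],\qquad m_i=[G:N(G_i)],\qquad q_i=[N(G_i):G_i].$$
As usual, $h$ is the Cheeger constant and $\lambda_1$ is the first non-zero eigenvalue of the Laplacian. The following is Theorem 1.1 of [11].

**Theorem 1.1.** *For any choice of $S$, the following are equivalent:*

1. *some $G_i$ has infinite abelianisation;*
2. *infinitely many $G_i$ have infinite abelianisation;*
3. *$\lambda_1(X_i)\,m_i^2n_i^2$ has a bounded subsequence;*
4. *$\inf\lambda_1(X_i)\,m_i^4q_i=0$;*
5. *$h(X_i)\,m_in_i$ has a bounded subsequence;*
6. *$\inf h(X_i)\,m_i^2q_i^{1/2}=0$.*

*When $G=\pi_1(M)$ for a closed orientable Riemannian manifold $M$, these are also equivalent to each of the conditions (7)–(10) obtained from (3)–(6) on replacing $X_i$ by the corresponding cover $M_i$ of $M$.*

The substance of this theorem lies in one inequality. Fix a finite presentation $\langle S\mid R\rangle$ of $G$, and put $k=1+\sum_{r\in R}|r|^2$, where $|r|$ is the length of $r$.

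**Theorem 1.2.** *If $G_i\ne G$ has finite abelianisation, then $h(X_i)\,m_i\,q_i^{1/2}\ge\sqrt{2/k}$.*

As a result, the exponent of $m_i$ in (4), (6), (8) and (10) may be halved.

We turn to 3-manifolds. Let $\{M_i\to M\}$ be finite regular covers, with degrees $d_i$. The group $\pi_1(M)$ has *Property (τ)* with respect to $\{\pi_1(M_i)\}$ if the Cayley graphs of the groups $\pi_1(M)/\pi_1(M_i)$ have Cheeger constants bounded away from zero. Any finite generating set of $\pi_1(M)$ may be used here [12]. Let $\chi_-^{sh}(M_i)$ be the least value of $-\chi(F)$ over strongly irreducible Heegaard surfaces $F$ of $M_i$, or infinity if there are none. The *strong Heegaard gradient* of the covers is $\liminf\chi_-^{sh}(M_i)/d_i$.

**Theorem 1.3.** *Let $M$ be a compact orientable irreducible 3-manifold whose boundary is empty or consists of tori. Let $\{M_i\to M\}$ be finite regular covers such that*

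1. *$\pi_1(M)$ does not have Property (τ) with respect to $\{\pi_1(M_i)\}$, and*
2. *the strong Heegaard gradient is non-zero.*

*Then, for infinitely many $i$, no thin generalised Heegaard splitting of $M_i$ is a Heegaard splitting. These $M_i$ contain closed essential surfaces, and so $M$ is virtually Haken.*

This is Theorem 1.7 of [11], without the hypothesis made there that the covers form a lattice.

### Earlier work

The simplest earlier proofs known to us are the original ones. For normal subgroups, Breuillard and Tointon [5] improved Theorem 1.1 to allow any power of the index and any finitely generated group, but they rely on the structure theorem for approximate groups. Agol's theorem [2] gives the last clause of Theorem 1.3 for hyperbolic $M$, but not the statement about the given covers.

The proof of Theorem 1.1 in [11] has five steps:

- an uncrossing argument shows that an optimal set in a Cayley graph contains over a quarter of the vertices;
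- this is used to show that the set and its complement are connected;
- the generators are changed to make the presentation triangular;
- four translates with disjoint boundaries are found, and two of them give a cocycle;
- Schreier graphs are compared with Cayley graphs by collapsing a forest.

We keep Lackenby's cocycle, and his count of the translates of a boundary that meet it. The new point is to compare this count with the number of translates of *the set* that meet the set. The size of the set then no longer matters. So the uncrossing, the change of presentation, the four translates and the forest all disappear, and connectedness is needed only in its standard form for arbitrary graphs (see Mohar [14]). The cocycle argument is related to work of Babson–Benjamini [4] and Timár [18] on minimal cutsets, and to Dunwoody's nested cuts [9].

The original proof of Theorem 1.3 also uses the one-quarter bound. It first passes to a cover that almost attains the Heegaard gradient, which is why it needs a lattice. It then counts disjoint meridian discs and estimates the effect of a weak reduction. The group-theoretic analogue in [1] begins with a similar reduction. We need none of these steps. Instead, we cut the cover into small pieces and build it one piece at a time.

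Three ideas in that argument come from elsewhere. Averaging a cut over its translates is used by Babai and Szegedy [3]. Our partition is a version of the familiar decomposition of a graph into expanders (see [15]). For closed manifolds, Huszár, Spreer and Wagner [10] bounded the complexity of a thin splitting using an ordering of the tetrahedra.

## 2. Cheeger constants and positive virtual $b_1$

Let $X$ be a connected graph with $n\geq2$ vertices. For a set $U$ of vertices, $\partial U$ is the set of edges joining $U$ to its complement $U^c$. Put $\|U\|=\min(|U|,|U^c|)$. This is the distance from $|U|$ to $n\mathbb Z$, so it is subadditive on disjoint unions. The Cheeger constant $h(X)$ is the minimum of $|\partial U|/\|U\|$ over non-empty proper subsets $U$. We call $U$ *connected* if the subgraph it spans is connected.

For a closed Riemannian manifold, $h$ is defined in the same way using areas of hypersurfaces and volumes. In both settings, $\lambda_1$ is the infimum of $\|df\|_2^2/\|f\|_2^2$ over non-zero functions $f$ of mean zero, which may be complex-valued.

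*Proof of Theorem 1.2.* We drop the subscripts from $X_i$, $n_i$, $m_i$ and $q_i$, and write $h=h(X)$. The graph $X$ is the 1-skeleton of the cover $Y$ of the presentation 2-complex corresponding to $G_i$. By hypothesis,
$$H^1(Y;\mathbb Z)=\operatorname{Hom}(G_i,\mathbb Z)=0.$$
The covering group $Q=N(G_i)/G_i$ acts freely on vertices and on edges, with $m$ orbits of vertices. Call two edges *neighbours* if they are equal or lie on the boundary of a common 2-cell. Each edge has at most $k$ neighbours.

Among the non-empty proper sets $A$ with $|\partial A|=h\|A\|$, pick one with $|\partial A|$ least. Passing to the complement if necessary, assume that $|A|\le n/2$.

*Claim 1. Both $A$ and $A^c$ are connected.*

Otherwise one of them is a disjoint union of non-empty sets $U_1$ and $U_2$ with no edges between them. Then
$$|\partial U_1|+|\partial U_2|=|\partial A|=h\|A\|\le h\|U_1\|+h\|U_2\|.$$
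But $|\partial U_j|\ge h\|U_j\|>0$ for $j=1,2$. So $U_1$ also realises $h$, and has smaller boundary than $A$. This is a contradiction.

*Claim 2. If $g\in Q$ and $B=gA$ meets $A$, then some edge of $\partial B$ is a neighbour of some edge of $\partial A$.*

Suppose not. Then $B\ne A$, and each edge of $\partial A$ has both ends in $B$ or both ends in $B^c$. Let $z$ be the 1-cochain that equals the coboundary $\delta1_A$ on edges with both ends in $B$, and is zero elsewhere. It is supported in $\partial A$.

If a 2-cell has an edge in $\partial A$, it has none in $\partial B$, so its vertices lie all in $B$ or all in $B^c$. Hence, on the boundary of any 2-cell, $z$ agrees with $\delta1_A$ or with $0$. So $z$ is a cocycle, and therefore $z=\delta f$ for some function $f$.

By Claim 1, $f$ is constant on $A$ and on $A^c$. Thus $z$ is a multiple of $\delta1_A$, which means that the edges of $\partial A$ lie all in $B$ or all in $B^c$. One of the connected sets $B$ and $B^c$ therefore spans no edge of $\partial A$, and so is contained in $A$ or in $A^c$. All four inclusions are impossible:

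- $B\subset A^c$ fails because $B$ meets $A$;
- $B^c\subset A$ fails because $|A\cup B|<2|A|\le n$;
- $B\subset A$ or $B^c\subset A^c$ would force $B=A$, since $|B|=|A|$.

This proves the claim.

We now count the elements $g\in Q$ for which $gA$ meets $A$. Some orbit contains at least $|A|/m$ vertices of $A$, and any one of these can be moved to any other. So there are at least $|A|/m$ such elements.

By Claim 2, each such $g$ sends one of the $|\partial A|$ edges of $\partial A$ to one of at most $k|\partial A|$ edges. Since the action is free, this pair of edges determines $g$. Therefore
$$\frac{|A|}{m}\le k|\partial A|^2=kh^2|A|^2\le kh^2|A|\,\frac{mq}{2},$$
which rearranges to the theorem. □

*Remark.* If all relators have length three, then any cut crosses the boundary of a 2-cell twice or not at all. Two cuts meeting the same 2-cell then share an edge, and we may take $k=1$. So the Cayley graph of a finite group with a triangular presentation has $h\ge\sqrt{2/n}$. This improves Theorem 1.2 of [11] by a factor of $\sqrt3$.

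The rest of Theorem 1.1 needs only three standard inequalities, all of which are also used in [11]. We may discard the subgroup $G_i=G$, as it affects none of the conditions.

(a) $h(X_i)^2\le4|S|\,\lambda_1(X_i)$ (Dodziuk [8]; see also [14]).

(b) $h(M_i)^2\le4\lambda_1(M_i)$ (Cheeger [7]).

(c) $h(X_i)\le C\,h(M_i)$, with $C$ depending only on $M$ and $S$ (Brooks [6]; a proof is recalled below).

*Proof of Theorem 1.1.* $(2)\Rightarrow(1)$: This is immediate.

$(1)\Rightarrow(2),(3),(4),(7),(8)$: Let $H$ be a finite index subgroup with a surjection $\phi\colon H\to\mathbb Z$, and let $H_r=\phi^{-1}(r\mathbb Z)$ for $r\ge2$. These subgroups give (2). They have $n=r[G:H]$ and $m\le[G:H]$, so it suffices to show that $\lambda_1=O(r^{-2})$ for their graphs and their covers.

Pick right coset representatives $t$ for $H$, and define $\psi\colon G\to\mathbb Z$ by $\psi(\gamma t)=\phi(\gamma)$ for $\gamma\in H$. For $s\in S$, the difference $\psi(gs)-\psi(g)$ depends only on $Hg$ and $s$, so $d\psi$ is bounded. In the Riemannian case, represent $\phi$ by a closed 1-form on the cover corresponding to $H$, and let $\psi$ be its primitive on the universal cover. Again $d\psi$ is bounded.

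In both cases, $f=\exp(2\pi\sqrt{-1}\,\psi/r)$ descends to the quotient by $H_r$. It has mean zero, because a covering translation multiplies it by a primitive $r$th root of unity. Since $|f|=1$ and $|df|=O(1/r)$, we obtain $\lambda_1=O(r^{-2})$.

$(3)\Rightarrow(5)$; $(4)\Rightarrow(6)$; $(7)\Rightarrow(9)$; $(8)\Rightarrow(10)$: Apply (a) and (b).

$(9)\Rightarrow(5)$; $(10)\Rightarrow(6)$: Apply (c).

$(5)\Rightarrow(1)$; $(6)\Rightarrow(1)$: If (1) fails, then Theorem 1.2 gives, for all $i$,
$$h(X_i)\,m_i^2q_i^{1/2}\ge\sqrt{2/k}\qquad\text{and}\qquad h(X_i)\,m_in_i\ge\sqrt{2n_i/k}.$$
The first inequality rules out (6). The second rules out (5), since $G$ has only finitely many subgroups of each index. □

For completeness, here is the usual argument for (c), in a form that allows any $S$ and irregular covers. Take a connected, relatively compact, smooth domain $U$ in the universal cover that surjects onto $M$ and meets $sU$ for each $s\in S$. Each vertex $x$ of $X_i$ gives an immersed copy $U_x$ of $U$ in $M_i$. These cover $M_i$ with uniformly bounded multiplicity.

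Let $u$ be the indicator function of one side of a separating hypersurface $F$, and let $u_x$ be its mean over $U_x$. The $L^1$ Poincaré inequality on $U$ gives $\sum_x\int_{U_x}|u-u_x|=O(\operatorname{Area}F)$. Restricting to overlaps gives $\sum_{\text{edges }xy}|u_x-u_y|=O(\operatorname{Area}F)$. By the co-area formula, this last sum is at least $h(X_i)\sum_x|u_x-t|$, where $t$ is a median of the $u_x$. As $h(X_i)\le2|S|$, it follows that
$$\int_{M_i}|u-t|=O\bigl(\operatorname{Area}F/h(X_i)\bigr).$$
The left-hand side is at least the volume of the smaller side of $F$, which gives (c).

## 3. Thin splittings of regular covers

We first recall the terminology of Scharlemann and Thompson [17]. A *generalised Heegaard splitting* builds a compact orientable 3-manifold from 0-handles and collars on some boundary components. One attaches alternating batches of 1-handles and 2-handles, and finally 3-handles. The *level surface* at any stage is the boundary of what has been built, omitting the outer boundaries of the collars and any spheres bounding 0-handles or 3-handles. It is *odd* just after a batch of 1-handles. A Heegaard splitting is the case of a single odd surface.

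For a closed orientable surface $F$, let $c(F)$ be the sum of $\max(0,1-\chi)$ over its components. Note that $c(F)\le b_1(F)$. A splitting is *thin* if the values of $c$ on its odd surfaces, listed in decreasing order, are lexicographically least.

We use two facts from [17], in the same form as [11] does. First, a Heegaard splitting that is thin is strongly irreducible. Second, if an irreducible 3-manifold has a thin splitting that is not a Heegaard splitting, then it contains a closed essential surface.

Any sequence of handle attachments that builds the manifold gives a generalised Heegaard splitting, on moving the 0-handles to the start and the 3-handles to the end. This alters the intermediate boundaries only by spheres, so it does not affect $c$.

The first lemma turns one good cut of a Cayley graph into a decomposition into small pieces.

**Lemma 3.1.** *Let $X$ be a Cayley graph of a finite group $Q$ of order $d$, with $h(X)=\epsilon^3\le1$. Then its vertices can be partitioned into sets of size at most $4\epsilon d$, so that at most $\epsilon d$ edges join different sets.*

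*Proof.* Choose a non-empty set $A$ with $|A|\le d/2$ and $|\partial A|=\epsilon^3|A|$. Define a $Q$-invariant pseudo-metric on the vertices by
$$\rho(x,y)=\frac{\#\{g\in Q:\ gA\text{ contains exactly one of }x\text{ and }y\}}{|A|}.$$
Let $S$ be the generating set. Since $Q$ acts simply transitively on the vertices, every $x$ satisfies
$$\sum_{s\in S}\rho(x,xs)=\frac{|\partial A|}{|A|}=\epsilon^3,\qquad\qquad\frac1d\sum_{y\in Q}\rho(x,y)=\frac{2|A^c|}{d}\ge1.\tag{$*$}$$

*Claim. An open $\rho$-ball of radius $\epsilon$ has at most $3\epsilon d$ vertices.*

By $(*)$, there is a path from $x$ to a vertex at $\rho$-distance at least $1$, and each of its steps has $\rho$-length at most $\epsilon$. For each integer $j$ with $0\le j\le1/(3\epsilon)$, the path therefore has a vertex whose distance from $x$ lies in $[3j\epsilon,3j\epsilon+\epsilon)$. The open $\epsilon$-balls about these vertices are disjoint and of equal size, and there are more than $1/(3\epsilon)$ of them. This proves the claim.

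For a partition $P$ of the vertices, let $e(P)$ be the number of edges joining different parts. Choose $P$ to minimise
$$e(P)+\frac{\epsilon}{d}\sum_{B\in P}|B|^2.$$
Comparison with the one-part partition gives $e(P)\le\epsilon d$.

Now consider dividing a part $B$ into $B\cap gA$ and $B\setminus gA$. This increases $e(P)$ by the number of edges in $B$ that $gA$ cuts. It decreases $\sum|B|^2$ by the number of ordered pairs in $B$ that $gA$ separates. Apply minimality for each $g\in Q$, sum over $g$, and divide by $|A|$. This gives
$$\frac{\epsilon}{d}\sum_{x,y\in B}\rho(x,y)\le\sum_{x\in B}\sum_{s\in S}\rho(x,xs)=\epsilon^3|B|.$$
So some $x\in B$ has $\sum_{y\in B}\rho(x,y)\le\epsilon^2d$. At most $\epsilon d$ vertices of $B$ can then lie at distance $\epsilon$ or more from $x$. By the claim, $|B|\le4\epsilon d$. □

**Lemma 3.2.** *Let $M$ be a compact orientable 3-manifold whose boundary is empty or consists of tori. There are a finite generating set $S$ of $\pi_1(M)$ and a constant $C$ with the following property. Let $M'$ be a regular cover of finite degree $d$, with $b$ boundary components, whose Cayley graph $X$ has $h(X)=\epsilon^3\le1$. Then $M'$ has a generalised Heegaard splitting in which every level surface has $c\le C\epsilon d+b/2$.*

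*Proof.* Triangulate $M$, and choose one lift of each tetrahedron to the universal cover. Let $D$ be the union of these lifts, and let $S=\{s\in\pi_1(M):sD\cap D\ne\emptyset\}$. This is a finite generating set. Each tetrahedron of $M'$ is the translate of the image of a chosen lift by a unique element of the covering group, which we call its *label*. Tetrahedra that meet have labels that are equal or adjacent in $X$. Implied constants below depend only on the triangulation of $M$.

Let $B_1,B_2,\dots$ be the parts given by Lemma 3.1. Assemble $M'$ one simplex at a time. In round $j$, add the tetrahedra with labels in $B_j$ and their missing faces, in order of increasing dimension.

Let $K$ be the subcomplex present at some moment in round $j$. Call a tetrahedron *active* if it meets $K$ but is not contained in $K$. Its label lies in $B_j$ or a later part, and it meets a tetrahedron whose label lies in $B_j$ or an earlier part. So its label is in $B_j$, or is an endpoint of an edge joining different parts. There are at most $6\epsilon d$ such labels, and hence $O(\epsilon d)$ active tetrahedra.

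Let $N$ be the regular neighbourhood of $K$ in the second barycentric subdivision of $M'$. Adding a $p$-simplex to $K$ attaches a $p$-handle to $N$ (see [16, Chapter 6]). The frontier of $N$ lies in the active tetrahedra, so it has $O(\epsilon d)$ cells. If $M'$ is closed, this frontier is $\partial N$. Then $c(\partial N)\le b_1(\partial N)=O(\epsilon d)$, and the lemma is proved.

In general, say that a torus of $\partial M'$ is *finished* once it lies in $N$. The finished tori are components of $\partial N$. The rest of $\partial N$ is a surface $F$, made up of the frontier and a subsurface $W$ of the unfinished tori. Each component of $W$ has genus at most one and has non-empty boundary, which lies in the frontier. So $b_1(W)\le2|\partial W|=O(\epsilon d)$. Adding the cells of the frontier, we get
$$c(F)\le b_1(F)=O(\epsilon d).$$

It remains to reduce the contribution of the tori from $b$ to $b/2$. They are finished one at a time, say in the order $T_1,\dots,T_b$. For $j\le b/2$, attach $T_j\times[0,2]$ to $M'$ along $T_j=T_j\times\{0\}$. This does not change $M'$ up to homeomorphism. Begin the construction with the collars $T_j\times[1,2]$. As soon as such a $T_j$ is finished, fill in $T_j\times[0,1]$ with one 1-handle, two 2-handles and a 3-handle. This joins two tori into a genus two surface and then removes it.

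Until the last of these fillings, the level surface consists of $F$, the remaining tori $T_j\times\{1\}$, and any filling in progress. Afterwards, it consists of $F$ and at most $\lceil b/2\rceil$ finished tori. So it always has $c\le c(F)+b/2+2$. The additive constant can be absorbed into $C$, since $4\epsilon d\ge|B_1|\ge1$. □

*Proof of Theorem 1.3.* Take $S$ and $C$ from Lemma 3.2, and let $X_i$ be the resulting Cayley graphs. As Property (τ) fails, we may pass to an infinite subsequence in which $h(X_i)=\epsilon_i^3\le1$ and $\epsilon_i\to0$.

Suppose that some thin splitting of $M_i$ is a Heegaard splitting, of genus $g$. Let $b$ be the number of boundary components of $M_i$. One of the two compression bodies has at least $b/2$ tori in its negative boundary, so $b/2\le g$. By thinness and Lemma 3.2,
$$2g-1\le C\epsilon_id_i+b/2\le C\epsilon_id_i+g.$$
The splitting is strongly irreducible, and so
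$$\frac{\chi_-^{sh}(M_i)}{d_i}\le\frac{2g-2}{d_i}\le2C\epsilon_i.$$
By hypothesis (2), this can happen for only finitely many $i$ in the subsequence.

For all the others, no thin splitting of $M_i$ is a Heegaard splitting. Each $M_i$ is irreducible, being a cover of an orientable irreducible 3-manifold [13]. So these $M_i$ contain closed essential surfaces. □
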